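\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\univ}{\mathcal{U}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Omegann}{\Omega_{\neg\neg}}
\newcommand{\dec}{\mathtt{Dec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\begin{document}
\title{Oracles and Homomorphisms of Permutation Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Write \(G_A\) for the group of permutations of \(\NN\) computable from an oracle \(A\). Swan proved in homotopy type theory that this group determines the Turing degree of \(A\), and by a classical theorem of Morozov, \(G_A\) embeds in \(G_B\) exactly when \(A \leq_T B\). We study arbitrary homomorphisms \(G_A \to G_B\) and find four exact thresholds. There is a non trivial one iff \(B\) computes \(A\), a discontinuous one iff \(B\) computes \(A'\), uncountably many iff \(B\) has PA degree over \(A'\), and one that is neither trivial nor injective iff \(B\) computes \(A''\). When \(B\) does not compute \(A'\), every homomorphism is given by a Turing functional, and we classify them up to conjugacy.

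  The first and last criteria extend to arbitrary Turing ideals, and we give a counterexample to the natural extension of the second. Finally, we derive a strengthening of Swan's theorem for oracle modalities, from the same axioms as the original.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Turing degrees and permutation groups}

For \(A \subseteq \NN\), let \(G_A\) be the group of \(A\)-computable permutations of \(\NN\). Viewed as an abstract group, \(G_A\) comes with no algorithms for its elements, and one can ask how much of the oracle can be recovered from it.

Swan \cite{swan} considered this question in homotopy type theory, where an oracle \(\chi\) gives a modality \(\bigcirc_\chi\) and the permutation group is the loop space of the universe at \(\bigcirc_\chi \NN\). His theorem \cite[Theorem 8.3]{swan} says that if two of these groups become isomorphic once their computational content is erased, then the oracles are Turing equivalent, up to double negation.

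In classical computability theory more is known. Kent \cite{kent} determined the normal subgroups and automorphisms of \(G_\emptyset\). Morozov proved that \(G_A\) embeds in \(G_B\) if and only if \(A \leq_T B\) \cite{morozov97}, and that the least degree of a presentation of \(G_A\) is that of \(A''\) \cite{morozov88}. Dimitrov, Harizanov and Morozov \cite{dhm} obtained analogues for other automorphism groups, and Morozov, Puzarenko and Faizrahmanov \cite{mpf} studied presentations of the groups \(G_I\) associated to Turing ideals \(I\). Morozov's embedding theorem is the closest earlier result to ours. It tells us when an embedding exists, but not what the embeddings, or the other homomorphisms, are.

\subsection{Homomorphisms and the Turing jump}

We give \(G_A\) the topology of pointwise convergence. By a \emph{homomorphism} we always mean a homomorphism of abstract groups, with no assumption of continuity or effectivity. We say \(\rho : G_A \to G_B\) is \emph{computable on indices} if some partial \(B\)-computable function \(\Psi\) satisfies \(\Psi(e, x) = \rho(\Phi^A_e)(x)\) whenever \(\Phi^A_e\) is a permutation.

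\begin{thm}
  \label{thm:main}
  Let \(A, B \subseteq \NN\).
  \begin{enumerate}
  \item There is a non trivial homomorphism \(G_A \to G_B\) iff \(A \leq_T B\).
  \item There is a discontinuous homomorphism \(G_A \to G_B\) iff \(A' \leq_T B\). This is also equivalent to the existence of a homomorphism that is not computable on indices.
  \item There are uncountably many homomorphisms \(G_A \to G_B\) iff \(B\) is PA over \(A'\). In that case there are \(2^{\aleph_0}\).
  \item There is a homomorphism \(G_A \to G_B\) that is neither trivial nor injective iff \(A'' \leq_T B\).
  \end{enumerate}
\end{thm}

Each of the four conditions on \(B\) is strictly stronger than the one before. Part (1) contains Morozov's embedding theorem. The main content is in parts (2)--(4), which to our knowledge are new even for \(A = \emptyset\). When \(A' \nleq_T B\), Theorem~\ref{thm:classify} lists all homomorphisms up to conjugacy. This includes all endomorphisms of \(G_A\).

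Without Church's thesis, the functions computable from an oracle modality need not be generated by a single set, so we also treat arbitrary Turing ideals.

\begin{thm}
  \label{thm:ideals}
  Let \(I, J\) be Turing ideals.
  \begin{enumerate}
  \item There is a non trivial homomorphism \(G_I \to G_J\) iff \(I \subseteq J\).
  \item If there is a discontinuous homomorphism \(G_I \to G_J\), then \(I\) is countable and \(I' \subseteq J\). The converse fails in general.
  \item There is a homomorphism \(G_I \to G_J\) that is neither trivial nor injective iff \(I\) is countable and \(I'' \subseteq J\).
  \end{enumerate}
  In particular, \(G_I\) has a discontinuous endomorphism iff \(I\) is countable and closed under the jump.
\end{thm}

In Section~\ref{sec:modalities} we return to type theory and strengthen Swan's theorem in its original setting.

\subsection{Automatic continuity}

Every action of the full symmetric group of \(\NN\) on a countable set is continuous, as shown by Dixon, Neumann and Thomas \cite{dnt}. Their proof is a counting argument, which we adapt to uncountable ideals in Section~\ref{sec:ideals}. It cannot work for \(G_A\), which is countable.

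We instead combine two other ideas. The first is Galvin's theorem \cite{galvin} that any sequence of permutations lies in a finitely generated group. An effective version of it shows that homomorphisms preserve computable sequences, which is computability in the sense of Banach and Mazur. The second is Mazur's method \cite{mazur} of solving the halting problem from a discontinuity of such a map. In general, preserving computable sequences does not imply computability on indices \cite{friedberg}, so the group structure is needed to go further. The converse directions use a finite injury construction of free group actions.

\section{Methodology, terminology and notation}

We work classically until Section~\ref{sec:modalities}.

\subsection{Computability}

We write \(\Phi^A_e\) for the \(e\)th partial \(A\)-computable function, \(W^A_e\) for its domain and \(A'\) for the jump. Sets are identified with their characteristic functions.

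\begin{defn}
  A \emph{Turing ideal} is a non empty set \(I\) of functions \(\NN \to \NN\) that is closed under \(\oplus\) and closed downwards under \(\leq_T\). We put \(I' = \{A' : A \in I\}\) and \(I'' = \{A'' : A \in I\}\). An object is \emph{\(I\)-computable} if it is computable from a single member of \(I\).
\end{defn}

\begin{defn}
  A function \(D : \NN \to \{0,1\}\) is \emph{diagonal over \(Y\)} if \(D(e) \neq \Phi^Y_e(e)\) whenever the right hand side is defined. We say \(B\) is \emph{PA over \(Y\)} if it computes such a function.
\end{defn}

Besides the limit lemma and Post's theorem, we use the following standard facts \cite{jockuschsoare, soare}.
\begin{enumerate}
\item[(F1)] The set \(\{n : W^A_n \text{ is infinite}\}\) is \(\Pi^0_2(A)\)-complete.
\item[(F2)] From an index of a non empty \(\Pi^0_1(Y)\) class \(P \subseteq 2^\NN\) we can compute \(e\) such that \(\Phi_e^{Y \oplus D} \in P\) for every \(D\) diagonal over \(Y\). The computation of \(e\) does not depend on \(Y\).
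\item[(F3)] If \(B\) is PA over \(Y\) then \(Y <_T B\). The set \(Y'\) is PA over \(Y\), and so is some \(B\) with \(Y' \nleq_T B\).
\end{enumerate}

\subsection{Permutations}

\begin{notation}
  \begin{enumerate}
  \item \(G_I\) is the group of permutations of \(\NN\) belonging to \(I\). Permutations act on the left, and \([p, q] = pqp^{-1}q^{-1}\).
  \item A permutation \emph{fixes} a set if it fixes each of its elements. A \emph{moiety} is a computable subset of \(\NN\) that is infinite and coinfinite.
  \item \(\Fin(S)\) is the group of finitary permutations supported on \(S\), and \(\Alt(S)\) is its subgroup of even permutations. We omit \(S\) when \(S = \NN\).
  \item A sequence \((g_n)\) of permutations is an \emph{\(I\)-sequence} if \((n, x) \mapsto g_n(x)\) is \(I\)-computable.
  \end{enumerate}
\end{notation}

A subgroup of \(G_I\) is open iff it contains all elements fixing some finite set. A homomorphism \(\rho : G_I \to G_J\) is continuous iff each stabiliser
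\[ H_x = \{g \in G_I : \rho(g)(x) = x\} \]
is open.

We call an involution \emph{standard} if it moves infinitely many points and fixes infinitely many points. Any two standard involutions in \(G_I\) are conjugate in \(G_I\): list the transpositions and the fixed points of each in increasing order, and match up the lists.

\section{Sequences of permutations}
\label{sec:sequences}

We begin with an effective form of Galvin's theorem. The commutator construction is his, and similar codings are familiar for computable permutations (see e.g. \cite[Section 5]{niessorbi}). We give a proof because we need the result to be uniform.

\begin{lemma}
  \label{lem:galvin}
  There is a computable sequence of words \(w_n\) in six letters with the following property. From any sequence \((g_n)\) of permutations of \(\NN\) we can uniformly compute permutations \(a_1, \ldots, a_6\) such that \(g_n = w_n(a_1, \ldots, a_6)\) for all \(n\).
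\end{lemma}

\begin{proof}
  Let \(\Sigma_0, \Sigma_1, \Sigma_2\) be the residue classes modulo \(3\). We first show how to write a permutation \(g\), uniformly, as a product of six permutations, each fixing \(\Sigma_0\) or \(\Sigma_2\) according to a fixed pattern.

  Choose \(d_0 < e_0 < d_1 < e_1 < \cdots\) in \(\Sigma_0\), each as small as possible, so that \(g(d_i) \geq i\) and all the sets \(\{d_i, g(d_i)\}\) and \(\{e_i\}\) are pairwise disjoint. Only finitely many values are excluded at each step. Let \(h\) swap \(d_i\) with \(g(d_i)\) for every \(i\) and fix all other points. Then \(h\) is computable from \(g\), and \(g = h \cdot hg\), where \(h\) fixes each \(e_i\) and \(hg\) fixes each \(d_i\).

  So each of the two factors \(u\) fixes an infinite set \(C \subseteq \Sigma_0\) that we can compute from \(g\). Let \(p\) fix \(\Sigma_2\), map \(\Sigma_0\) increasingly onto \(C\), and map \(\Sigma_1\) increasingly onto \((\Sigma_0 \cup \Sigma_1) \setminus C\). Then \(u = p \cdot (p^{-1} u p) \cdot p^{-1}\), and the middle factor fixes \(\Sigma_0\). This gives the decomposition.

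  It now suffices to generate, with three permutations, any sequence \((f_n)\) whose terms all fix a given moiety \(\Sigma\). Identify \(\NN\) computably with \(\ZZ \times \ZZ \times \NN\) so that the complement of \(\Sigma\) becomes \(\{(0,0)\} \times \NN\), and regard each \(f_n\) as acting on the last coordinate. Define
  \begin{align*}
    a(m, k, t) &= (m + 1, k, t), \\
    b(m, k, t) &= (m, k + 1, t) &&\text{if } m = 0, \\
    c(m, k, t) &= (m, k, f_m(t)) &&\text{if } m, k \geq 0,
  \end{align*}
  where \(b\) and \(c\) fix all remaining points. Put \(c_n = a^{-n} c a^n\). The permutations \(c_n\) and \(b c_n b^{-1}\) agree where \(m \neq 0\). Where \(m = 0\), the first applies \(f_n\) for \(k \geq 0\) and the second for \(k \geq 1\). Hence \([c_n, b] = f_n\).
\end{proof}

\begin{cor}
  \label{cor:generators}
  Each of the following sets generates \(G_I\).
  \begin{enumerate}
  \item The commutators \([p, q]\), where \(p, q \in G_I\) are supported on a common moiety.
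  \item The standard involutions in \(G_I\).
  \end{enumerate}
\end{cor}

\begin{proof}
  By the preceding proof, it suffices to generate each \(f \in G_I\) that fixes a moiety \(\Sigma\). That proof writes \(f\) as \([c_0, b]\), where \(c_0\) and \(b\) both fix the points with \(m = 1\) and \(k < 0\). This gives (1).

  For (2), identify \(\NN\) with \(\ZZ \times \NN\) so that the complement of \(\Sigma\) is row \(0\). Let \(u\) act as \(f\) on rows \(0, 2, 4, \ldots\) and as \(f^{-1}\) on rows \(1, 3, 5, \ldots\), fixing the negative rows. Let \(v\) be the same permutation moved up by one row. Then \(f = uv\). Moreover \(u = \beta\alpha\), where for \(i \geq 0\) the involution \(\alpha\) swaps \((2i, t)\) with \((2i + 1, t)\) and the involution \(\beta\) swaps \((2i + 1, t)\) with \((2i, f(t))\). Both are standard, and the same argument applies to \(v\).
\end{proof}

\begin{prop}
  \label{prop:bm}
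  Every homomorphism \(\rho : G_I \to G_J\) sends \(I\)-sequences to \(J\)-sequences.
\end{prop}

\begin{proof}
  Given an \(I\)-sequence \((g_n)\), the permutations \(a_i\) of Lemma~\ref{lem:galvin} belong to \(G_I\). Hence \(\rho(g_n) = w_n(\rho(a_1), \ldots, \rho(a_6))\), which is computable, uniformly in \(n\), from the join of the six permutations \(\rho(a_i)\).
\end{proof}

\begin{thm}
  \label{thm:nontrivial}
  There is a non trivial homomorphism \(G_I \to G_J\) iff \(I \subseteq J\).
\end{thm}

\begin{proof}
  If \(I \subseteq J\) we have the inclusion. Conversely, suppose \(\rho(g)(x) \neq x\), and let \(A\) be a set in \(I\). Put \(g_n = g\) for \(n \in A\) and \(g_n = 1\) otherwise. This is an \(I\)-sequence, and \(A = \{n : \rho(g_n)(x) \neq x\}\). So \(A \in J\) by Proposition~\ref{prop:bm}. Since each function is Turing equivalent to its graph, \(I \subseteq J\).
\end{proof}

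\section{Continuous homomorphisms}

\subsection{Automatic continuity and computability}
\label{sec:continuity}

We say a sequence \((g_n)\) is \emph{null} if each \(g_n\) fixes \([0, n)\). Identify \([s, \infty)\) with \(\ZZ\), computably in \(s\), and let \(\sigma_s\) be the shift and \(\tau_s\) a transposition of two adjacent points. These give two computable null sequences, and the group generated by \(\sigma_s\) and \(\tau_s\) contains \(\Fin([s, \infty))\).

\begin{lemma}
  \label{lem:null}
  If a subgroup \(H \leq G_I\) contains all but finitely many terms of each null \(I\)-sequence, then \(H\) is open.
\end{lemma}

\begin{proof}
  For some \(s\) we have \(\sigma_s, \tau_s \in H\), and so \(\Fin([s, \infty)) \leq H\). Let \(g \in G_I\) fix \([0, s)\). From \(g\) we can compute finitary permutations \(f_n\) agreeing with \(g\) on \([0, s + n)\). Each \(f_n\) lies in \(H\), and \((f_n^{-1} g)\) is a null \(I\)-sequence. Hence \(f_n^{-1} g \in H\) for some \(n\), and so \(g \in H\).
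\end{proof}

\begin{thm}
  \label{thm:continuity}
  If some homomorphism \(\rho : G_I \to G_J\) is discontinuous, then \(I' \subseteq J\).
\end{thm}

\begin{proof}
  Suppose \(H_x\) is not open. By Lemma~\ref{lem:null} there is a null \(I\)-sequence \((g_n)\) with infinitely many terms outside \(H_x\). For each \(s\), apply Lemma~\ref{lem:galvin} on the set \([s, \infty)\) to the tail \((g_n)_{n \geq s}\). We get \(a_{s,1}, \ldots, a_{s,6}\), fixing \([0, s)\) and \(I\)-computable uniformly in \(s\), which generate a group containing that tail. Hence for \emph{every} \(s\), at least one of the \(a_{s,i}\) lies outside \(H_x\).

  Let \(A \in I\). Put \(b_{e,i} = a_{s,i}\) if \(\Phi^A_e(e)\) halts in exactly \(s\) steps, and \(b_{e,i} = 1\) if it never halts. To compute \(b_{e,i}(y)\), run the machine for \(y\) steps. If it has halted then we know \(s\), and otherwise the value is \(y\). So \((b_{e,i})_e\) is an \(I\)-sequence for each \(i\), and
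  \[ e \in A' \iff \rho(b_{e,i})(x) \neq x \text{ for some } i \in \{1, \ldots, 6\}. \]
  By Proposition~\ref{prop:bm}, \(A' \in J\).
\end{proof}

\begin{thm}
  \label{thm:computable}
  If \(\rho : G_I \to G_J\) is continuous, then there are \(B \in J\) and \(e \in \NN\) such that \(\rho(g) = \Phi_e^{B \oplus g}\) for all \(g \in G_I\).
\end{thm}

\begin{proof}
  Choose \(B \in J\) computing the images of \((\sigma_s)\), of \((\tau_s)\) and of a computable listing of \(\Fin\). Given \(x\), use \(B\) to find the least \(s = s(x)\) with \(\sigma_s, \tau_s \in H_x\). This exists because \(H_x\) is open. Then \(\Fin([s, \infty)) \leq H_x\). Open subgroups are closed, so \(H_x\) contains every element of \(G_I\) fixing \([0, s)\). Therefore \(\rho(g)(x) = \rho(f)(x)\) for any finitary \(f\) agreeing with \(g\) on \([0, s)\), and we can compute this from \(B \oplus g\).
\end{proof}

\subsection{Classification}

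For \(n \geq 0\) and \(L \leq S_n\), let \(X_{n,L}\) be the set of injections \([0, n) \to \NN\) modulo precomposition with \(L\). Suppose \(I \subseteq J\), and that we have a set \(D \in J\) and a \(J\)-computable map \(d \mapsto (n_d, L_d)\) such that
\begin{equation}
  \label{eq:sum}
  X = \coprod_{d \in D} X_{n_d, L_d}
\end{equation}
is infinite. Any \(J\)-computable bijection \(X \cong \NN\) turns the action of \(G_I\) on \(X\) into a continuous homomorphism \(G_I \to G_J\). The proof below is an effective version of the usual analysis by least supports \cite{pitts}.

\begin{thm}
  \label{thm:classify}
  Let \(I \subseteq J\). Every continuous homomorphism \(G_I \to G_J\) arises from a sum of the form \eqref{eq:sum}. Two sums give homomorphisms that are conjugate in \(G_J\) iff, for each \((n, L)\), they have the same number of summands with \(n_d = n\) and \(L_d\) conjugate to \(L\).
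\end{thm}

\begin{proof}
  Say a finite set \(F\) \emph{supports} \(x\) if every element of \(G_I\) fixing \(F\) lies in \(H_x\). With \(s = s(x)\) as in the previous proof, put
  \[ F_x = \{a < s : (a\ s) \notin H_x\}. \]
  The transpositions \((a\ s)\) for \(a < s\) outside \(F_x\), together with \(\Fin([s, \infty))\), generate \(\Fin(\NN \setminus F_x)\). Since \(H_x\) is closed, \(F_x\) supports \(x\). Suppose \(F\) also supports \(x\), and \(a < s\) is not in \(F\). Choose \(b > s\) outside \(F\). Then \((a\ b)\) and \((b\ s)\) lie in \(H_x\), so \((a\ s)\) does too. Hence \(F_x\) is the least support of \(x\). It is \(J\)-computable from \(x\), and \(F_{\rho(g)(x)} = g(F_x)\).

  It follows that in each orbit the points whose least support is an initial segment \([0, n)\) form a single \(S_n\)-orbit. Let \(D\) consist of the least such point from each orbit. Then \(D \in J\). For \(d \in D\) let \(n_d = |F_d|\), and let \(L_d\) be the stabiliser of \(d\) in \(S_{n_d}\). The group \(H_d\) consists of those \(g\) whose restriction to \([0, n_d)\) belongs to \(L_d\). So sending the class of \(f|_{[0, n_d)}\) to \(\rho(f)(d)\), for \(f\) finitary, defines a \(J\)-computable equivariant bijection \(X \to \NN\).

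  An equivariant bijection preserves least supports, and so preserves the number of summands of each kind. Conversely, if these numbers agree, we match the \(k\)th summand of each kind in one sum with the \(k\)th summand of that kind in the other. We identify matched summands using a conjugating element of \(S_n\). The resulting bijection is equivariant and \(J\)-computable.
\end{proof}

\section{Restriction to finitary permutations}

The next two results apply to discontinuous homomorphisms as well.

\begin{thm}
  \label{thm:unique}
  Suppose two distinct homomorphisms \(\rho_1, \rho_2 : G_I \to G_J\) agree on \(\Fin\). Then for each \(A \in I\), some member of \(J\) is PA over \(A'\).
\end{thm}

\begin{proof}
  By Corollary~\ref{cor:generators}, \(\rho_1\) and \(\rho_2\) differ on a standard involution \(g\). List its transpositions as \(t_0, t_1, \ldots\) in order of their least elements. Using an \(A\)-computable enumeration of \(A'\), define an \(A\)-computable function \(f(n, s) \in \{0, 1\}\) that converges to \(\Phi_n^{A'}(n)\) as \(s \to \infty\) whenever that value is defined and lies in \(\{0, 1\}\). Put
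  \[ u_n = \prod_{s \,:\, f(n,s) = 0} t_s, \qquad v_n = \prod_{s \,:\, f(n,s) = 1} t_s. \]
  These are \(I\)-sequences with \(u_n v_n = g\). So for each \(n\), the two homomorphisms differ on at least one of \(u_n\) and \(v_n\). By Proposition~\ref{prop:bm}, a \(J\)-computable search finds a point witnessing one of these differences.

  If we find a difference on \(u_n\), then \(u_n\) is not finitary. Hence \(f(n, s) = 0\) infinitely often, so \(\Phi_n^{A'}(n)\) is not \(1\), and we set \(D(n) = 1\). If we find a difference on \(v_n\), we similarly set \(D(n) = 0\). Then \(D \in J\) is diagonal over \(A'\).
\end{proof}

\begin{thm}
  \label{thm:kernel}
  If \(\rho : G_I \to G_J\) is neither trivial nor injective, then \(\rho\) is discontinuous and \(I'' \subseteq J\).
\end{thm}

\begin{proof}
  The commutator of a non trivial element of the kernel with a suitable transposition is a non trivial element of \(\Alt\). Since \(\Alt\) is simple, it is contained in the kernel. Since it is dense and \(\rho\) is non trivial, \(\rho\) is discontinuous. On the other hand, the kernel contains no standard involution, as these are all conjugate and generate \(G_I\).

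  Let \(t_0, t_1, \ldots\) be the transpositions of a computable standard involution, and let \(A \in I\). Let \(u_n\) be the product of \(t_{2s} t_{2s+1}\) over the stages \(s\) at which a new element enters \(W_n^A\). If \(W_n^A\) is finite then \(u_n \in \Alt\), and otherwise \(u_n\) is a standard involution. So \(W_n^A\) is infinite iff \(\rho(u_n) \neq 1\). By Proposition~\ref{prop:bm} this condition is c.e. in some \(B \in J\).

  By (F1), every \(\Pi^0_2(A)\) set is now c.e. in \(B\). This applies to \(A'\) and its complement, so \(A' \leq_T B\) and hence \(A''\) is c.e. in \(B\). It also applies to the complement of \(A''\). Therefore \(A'' \leq_T B\).
\end{proof}

\section{Discontinuous homomorphisms}

\subsection{Free actions by finite injury}

If \(A'' \leq_T B\), then \(B\) computes a presentation of \(G_A\), and the regular action is a discontinuous homomorphism. With only \(A' \leq_T B\) there may be no such presentation. However, each generator may act by its own program, so we can afford finitely many wrong guesses about each one.

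\begin{lemma}
  \label{lem:injury}
  Let \(\Gamma\) be a group generated by \(\gamma_0, \gamma_1, \ldots\). Write \(\Gamma_i = \langle \gamma_0, \ldots, \gamma_i \rangle\) and \(\Gamma_{-1} = 1\), and suppose \(\gamma_i \notin \Gamma_{i-1}\) for all \(i\). Let \((e_i)\) and \((y_i)\) be \(B'\)-computable sequences of numbers such that \(\Phi^B_{e_i}\) decides the word problem of \(\Gamma_i\) in these generators. Then there is a free action \(\rho : \Gamma \to G_B\) with \(\rho(\gamma_i)(0) \neq y_i\) for all \(i\).
\end{lemma}

\begin{proof}
  A \emph{diagram} is a finite directed graph whose vertices and edge labels are natural numbers. It is \emph{\(i\)-consistent} if there is an injection \(\iota\) of its vertices into a free \(\Gamma\)-set such that \(\iota(v) = \gamma_k \iota(u)\) for each edge \(u \to v\) with label \(k \leq i\).

  We can test this with finitely many queries to the word problem of \(\Gamma_i\). Discard the edges with labels above \(i\), and choose a rooted spanning tree in each component. The path from the root to a vertex \(v\) gives an element \(w_v \in \Gamma_i\). The diagram is \(i\)-consistent iff \(w_v = \gamma_k w_u\) for each remaining edge \(u \to v\) with label \(k\), and distinct vertices of the same component give distinct elements. In that case, sending \(v\) to the pair consisting of \(w_v\) and its root is a suitable injection into \(\Gamma \times \NN\). We call it the \emph{canonical} one.

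  By the limit lemma, there are \(B\)-computable approximations \(c_{i,t} = (e_{i,t}, y_{i,t})\) converging to \(c_i = (e_i, y_i)\). A diagram \emph{passes test \(i\) at time \(t\)} if
  \begin{itemize}
  \item the test for \(i\)-consistency, with its queries answered by \(\Phi^B_{e_{i,t}}\), succeeds within \(t\) steps, and
  \item there is no edge \(0 \to y_{i,t}\) with label \(i\).
  \end{itemize}
  We construct, computably in \(B\), diagrams \(P_s\) and times \(t_0 < t_1 < \cdots\) satisfying the following.
  \begin{enumerate}
  \item[(a)] All labels in \(P_s\) are below \(s\). For all \(v, i < s\), the vertex \(v\) has an incoming and an outgoing edge with label \(i\).
  \item[(b)] \(P_s\) passes each test \(i < s\) at time \(t_s\).
  \item[(c)] \(P_{s+1}\) contains all edges of \(P_s\) with labels below \(j\). Here \(j\) is the least \(i < s\) with \(c_{i, t_{s+1}} \neq c_{i, t_s}\), or \(j = s\) if there is none.
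  \end{enumerate}
  We start with the empty diagram and \(t_0 = 0\), and at each step search for a suitable pair \((P_{s+1}, t_{s+1})\).

  We check that the search terminates. For all large \(t\) we have \(c_{i,t} = c_i\) for \(i \leq s\). Taking \(t_{s+1}\) to be such a \(t\), the number \(j\) in (c) is independent of \(t\), and \(c_{i, t_s} = c_i\) for \(i < j\). Form \(Q\) from \(P_s\) by deleting the edges with labels at least \(j\) and adding any missing vertices among \(0, \ldots, s\). By (b), or trivially if \(j = 0\), the diagram \(Q\) is \((j-1)\)-consistent. Embed it canonically in \(\Gamma \times \NN\). For \(i, v \leq s\), adjoin the points \(\gamma_i^{\pm 1} v\) and the corresponding edges, naming each new vertex by an unused number different from \(y_0, \ldots, y_s\).

  The result is \(i\)-consistent for every \(i\), so there is a unique edge out of \(0\) with label \(i\) for each \(i \leq s\). For \(i < j\) this edge was already in \(P_s\), so it does not end at \(y_i\). For \(i \geq j\) we have \(\gamma_i \notin \Gamma_{j-1}\), whereas the vertices of \(Q\) in the \(\Gamma\)-orbit of \(0\) all lie in its \(\Gamma_{j-1}\)-orbit. So the edge ends at a new vertex, which is again not \(y_i\). Thus the diagram passes all tests \(i \leq s\) at all large times, as required.

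  Now fix \(i\). From some stage \(s > i\) onwards, the approximations to \(c_0, \ldots, c_i\) are correct. After that stage no edge with label at most \(i\) is deleted, and every diagram is \(i\)-consistent. By (a), the edges labelled \(i\) in these diagrams form the graph of a permutation \(\rho(\gamma_i)\). This graph is c.e. in \(B\), so \(\rho(\gamma_i) \in G_B\), and \(\rho(\gamma_i)(0) \neq y_i\).

  Finally, the path traced from any vertex by a word in \(\gamma_0, \ldots, \gamma_i\) lies in one of these \(i\)-consistent diagrams. It is therefore closed iff the word is trivial in \(\Gamma\). So \(\rho\) defines a free action.
\end{proof}

We now fix generators for \(G_A\). This group is not finitely generated. Otherwise we could list it as an \(A\)-computable sequence \((u_n)\), and the permutation that swaps \(2n\) with \(2n + 1\) exactly when \(u_n(2n) = 2n\) would be missing from the list. We may therefore define recursively
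\[ g_i = \Phi^A_{r_i}, \qquad K_i = \langle g_0, \ldots, g_i \rangle, \qquad K_{-1} = 1, \]
where \(r_i\) is the least \(A\)-index of a permutation outside \(K_{i-1}\). The \(g_i\) generate \(G_A\). Being a permutation is \(\Pi^0_2(A)\) and membership of \(K_{i-1}\) is \(\Sigma^0_2(A)\), so \((r_i)\) is \(A''\)-computable. The word problem of \(K_i\) is \(\Pi^0_1(A)\), and hence \(A'\)-computable, uniformly in \(r_0, \ldots, r_i\).

\begin{thm}
  \label{thm:free}
  If \(A' \leq_T B\), there is a free action \(G_A \to G_B\) that is not computable on indices.
\end{thm}

\begin{proof}
  Note that \(A'' \leq_T B'\). Let \(\Psi_i\) be the \(i\)th partial \(B\)-computable function of two variables. Put \(y_i = \Psi_i(r_i, 0)\) if this is defined, and \(y_i = 0\) otherwise. Apply Lemma~\ref{lem:injury} with \(\gamma_i = g_i\). No \(\Psi_i\) computes the resulting action on indices, since it fails at \((r_i, 0)\).
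\end{proof}

A free action is discontinuous, because the trivial subgroup is not open.

\subsection{Continuum many homomorphisms}

To obtain many homomorphisms we will conjugate by elements that centralise \(K_{i-1}\) but not \(g_i\). We first construct subgroups to serve as their centralisers.

\begin{lemma}
  \label{lem:subgroups}
  Suppose \(B\) is PA over \(A'\). There are subgroups \(L_i \leq G_A\) with \(K_{i-1} \leq L_i\) and \(g_i \notin L_i\), such that for \(j \geq i\) the set of words in \(g_0, \ldots, g_j\) representing elements of \(L_i\) is \(B\)-computable, uniformly in \(i\) and \(r_0, \ldots, r_j\).
\end{lemma}

\begin{proof}
  Consider the sequences \((D_j)\) in which each \(D_j\) is diagonal over
  \[ Y_j = A' \oplus D_0 \oplus \cdots \oplus D_{j-1}. \]
  They form a non empty \(\Pi^0_1(A')\) class. By (F2) and (F3), \(B\) computes such a sequence, and so computes the \(Y_j\) uniformly.

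  Let \(F_j\) be the free group on the symbols \(g_0, \ldots, g_j\), and let \(N_j\) be the kernel of \(F_j \to K_j\). For \(j \geq i\) we choose subgroups \(N_j \leq S_{i,j} \leq F_j\), with \(S_{i,j} \leq_T Y_{j+1}\), by recursion on \(j\). We require that
  \[ F_{i-1} \leq S_{i,i}, \qquad g_i \notin S_{i,i}, \qquad S_{i,j+1} \cap F_j = S_{i,j}. \]
  The possible choices of \(S_{i,i}\) form a \(\Pi^0_1(Y_i)\) class, which contains the preimage of \(K_{i-1}\). Given \(S_{i,j}\), the possible choices of \(S_{i,j+1}\) form a \(\Pi^0_1(Y_{j+1})\) class. It contains the preimage in \(F_{j+1}\) of the subgroup \(S_{i,j}/N_j\) of \(K_j\). In each case (F2) supplies a member with the required uniformity. We take \(L_i\) to be the union of the images of the \(S_{i,j}\).
\end{proof}

\begin{thm}
  \label{thm:continuum}
  If \(B\) is PA over \(A'\), there are \(2^{\aleph_0}\) homomorphisms \(G_A \to G_B\).
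\end{thm}

\begin{proof}
  Let \(V\) be the \(\mathbb{F}_2\)-vector space with basis \(\coprod_i G_A / L_i\), and let \(\Gamma = V \rtimes G_A\). Write \(z_i\) for the basis vector given by the coset \(L_i\) in the \(i\)th summand. The \(z_i\) commute with each other, and \(z_i\) commutes with \(K_{i-1}\) but not with \(g_i\).

  The sequence \(g_0, z_0, g_1, z_1, \ldots\) generates \(\Gamma\), and no term is in the subgroup generated by the earlier ones. Any word in the generators up to \(z_j\) can be rewritten as a sum of basis vectors \(u L_i\) followed by a word \(w\), where \(i \leq j\) and \(u, w \in F_j\). It is trivial iff \(w \in N_j\) and each basis vector occurs an even number of times. Since \(u L_i = u' L_i\) iff \(u^{-1} u' \in S_{i,j}\), we can decide this from \(B\), uniformly in \(r_0, \ldots, r_j\). As \(A'' \leq_T B'\), Lemma~\ref{lem:injury} gives an embedding \(\rho : \Gamma \to G_B\).

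  For \(Z \subseteq \NN\) and \(g \in K_j\), define
  \[ \rho_Z(g) = \rho(v_j g v_j^{-1}), \qquad \text{where } v_j = \prod_{i \in Z,\ i \leq j} z_i. \]
  This does not depend on \(j\), because \(z_i\) commutes with \(K_j\) for \(i > j\). So \(\rho_Z\) is a homomorphism \(G_A \to G_B\). If two sets first differ at \(i\), then the corresponding homomorphisms differ at \(g_i\). This gives \(2^{\aleph_0}\) homomorphisms, and there are no more since both groups are countable.
\end{proof}

\section{Arbitrary Turing ideals}
\label{sec:ideals}

\subsection{Countable ideals}

\begin{prop}
  \label{prop:quotient}
  If \(I\) is countable and \(I'' \subseteq J\), there is a homomorphism \(G_I \to G_J\) with kernel \(\Fin\).
\end{prop}

\begin{proof}
  Write \(G_I / \Fin\) as the union of a chain of finitely generated subgroups \(1 = M_0 \leq M_1 \leq \cdots\). The word problem of \(M_{i+1}\) and the membership problem for \(M_i\) in \(M_{i+1}\) are \(\Sigma^0_2\) in finitely many elements of \(I\). So both are \(J\)-computable, and we can represent elements and cosets by their least words.

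  Let \(T_i\) be the set of least representatives of the cosets \(M_i t\) in \(M_{i+1}\). Choose a \(J\)-computable bijection \(n \mapsto (t_n, m_n)\) from \(\NN\) to \(T_i \times \NN\). Then \((k, n) \mapsto (k t_n, m_n)\) is a \(J\)-computable \(M_i\)-equivariant bijection \(M_i \times \NN \to M_{i+1} \times \NN\). Transporting back along these bijections gives compatible free actions of all the \(M_i\) on \(M_0 \times \NN = \NN\), by elements of \(G_J\).
\end{proof}

Theorem~\ref{thm:free} suggests that \(I' \subseteq J\) should suffice for a discontinuous homomorphism whenever \(I\) is countable. This is false.

\begin{prop}
  \label{prop:low}
  There is a countable Turing ideal \(I\) such that \(A' \leq_T \emptyset'\) for all \(A \in I\), but every homomorphism \(G_I \to G_{\emptyset'}\) is continuous.
\end{prop}

\begin{proof}
  A \emph{challenge} consists of a sequence of permutations \((u_m)\) and a function \(\pi \leq_T \emptyset'\), such that every finite partial injection has extensions \(u_m, u_{m'}\) with \(\pi(m) \neq \pi(m')\). A sequence of permutations \(c = (c_e)\) \emph{defeats} it if for each total \(h \leq_T \emptyset'\) there are \(e, m\) with \(c_e = u_m\) and \(h(e) \neq \pi(m)\).

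  We claim that if \(A\) is low and computes \((u_m)\), then the challenge is defeated by some \(c\) with \(A \oplus c\) low. We build \(c\) using \(\emptyset'\). At each stage, finitely many \(c_e\) have been \emph{declared} equal to some \(u_m\), and only a finite partial injection is specified for finitely many of the others. Stage \(s\) has three steps.
  \begin{enumerate}
  \item Ask \(A' \equiv_T \emptyset'\) whether the undeclared \(c_e\) have finite injective extensions making \(\Phi_s^{A \oplus c}(s)\) converge. If so, adopt them.
  \item Extend further, so that \(0, \ldots, s\) lie in the domain and range of \(c_0, \ldots, c_s\).
  \item For each \(e \leq s\) such that \(c_e\) is undeclared and \(\Phi_e^{\emptyset'}(e)\) converges within \(s\) steps, find \(u_m\) extending the current part of \(c_e\) with \(\pi(m) \neq \Phi_e^{\emptyset'}(e)\). Declare \(c_e = u_m\).
  \end{enumerate}
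  The answers in step (1) compute \((A \oplus c)'\), and step (3) defeats the challenge. This proves the claim.

  Each set computes the sequences of only countably many challenges. Iterating the claim, we get a chain of low sets \(A_0 \leq_T A_1 \leq_T \cdots\) generating an ideal \(I\) in which every challenge with an \(I\)-sequence is defeated by an \(I\)-sequence.

  Suppose \(\rho : G_I \to G_{\emptyset'}\) has a stabiliser \(H_x\) that is not open. By Lemma~\ref{lem:null}, some null \(I\)-sequence \((g_n)\) has infinitely many terms outside \(H_x\). Let the \(I\)-sequence \((u_m)\) list all \(f\) and \(f g_n\) with \(f\) finitary, and put \(\pi(m) = \rho(u_m)(x)\). By Proposition~\ref{prop:bm}, \(\pi \leq_T \emptyset'\). If \(f\) extends a given finite injection, then so does \(f g_n\) for large \(n\), and \(\rho(f g_n)(x) \neq \rho(f)(x)\) when \(g_n \notin H_x\). So we have a challenge, which is defeated by an \(I\)-sequence \((c_e)\). But \(h(e) = \rho(c_e)(x)\) is total and \(\emptyset'\)-computable, and \(h(e) = \pi(m)\) whenever \(c_e = u_m\). This is a contradiction.
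\end{proof}

\subsection{Uncountable ideals}

Here we follow the strategy of \cite{dnt}, arranging that every permutation we use belongs to \(I\).

\begin{prop}
  \label{prop:uncountable}
  If \(I\) is uncountable, then every subgroup \(H \leq G_I\) of countable index is open.
\end{prop}

\begin{proof}
  Throughout, \(Z, Z_0, Z_1, Z_2\) range over the uncountably many sets in \(I\).

  We first find a moiety \(\Sigma\) with \(\Alt(\Sigma) \leq H\). Identify \(\NN\) with a family of copies of \(\ZZ\), the \emph{rows}, indexed by \(q \geq 1\). In each row \(q\) with \(q - 1 \in Z\), let \(\alpha_Z\) add \(1\) and let \(\beta_Z\) swap \(0\) with \(q\). Both fix the other rows. There are \(Z_0 \neq Z_1\) such that \(\alpha = \alpha_{Z_0}^{-1} \alpha_{Z_1}\) and \(\beta = \beta_{Z_0}^{-1} \beta_{Z_1}\) both lie in \(H\). On each row \(q\) where \(Z_0\) and \(Z_1\) differ, \(\alpha\) adds \(\pm 1\) and \(\beta\) swaps \(0\) with \(q\). The remaining rows are fixed.

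  Let \(r\) be a row where they differ. The sets \(\{0, q\}\) and \(\{\pm r, q \pm r\}\) meet only when \(q = r\), and then in one point. So \([\beta, \alpha^r \beta \alpha^{-r}]\) is a \(3\)-cycle on three consecutive multiples of \(r\) in row \(r\). Its conjugates by powers of \(\alpha^r\) generate \(\Alt(\Sigma)\), where \(\Sigma\) is the set of multiples of \(r\) in that row.

  For the rest of the proof we use the following construction. Given a moiety \(T\), identify \(T\) with \(\NN\) and its complement with the set of finite binary strings. Let \(k_Z\) be the involution swapping each \(n \in T\) with the string \(Z|_n\). For distinct \(Z\) these sets of strings have finite intersection.

  Take \(T\) to be the complement of \(\Sigma\). There are \(Z_0 \neq Z_1\) with \(h = k_{Z_0} k_{Z_1} \in H\). For large \(n\) we have \(h(Z_0|_n) = n\), and \(h\) fixes infinitely many points of \(\Sigma\). So \(\Sigma \cup h\Sigma\) is cofinite and \(\Sigma \cap h\Sigma\) is infinite. Hence \(H\) contains \(\Alt(\NN \setminus F)\) for a finite set \(F\). The subgroup of \(G_I\) fixing \(F\) is a copy of \(G_I\). Passing to it, we may assume \(\Alt \leq H\), and it remains to show \(H = G_I\).

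  Let \(p, q \in G_I\) be supported on any moiety \(T\), and put \(p_Z = k_Z p k_Z\) and \(q_Z = k_Z q k_Z\). There are distinct \(Z_0, Z_1, Z_2\) giving the same triple of cosets \((k_Z H, p_Z^{-1} H, q_Z^{-1} H)\). Then \(H\) contains \(h = k_{Z_0} k_{Z_1}\), \(p_{Z_0} p_{Z_1}^{-1}\) and \(q_{Z_0} q_{Z_2}^{-1}\). Permutations whose supports have finite intersection commute modulo \(\Fin\). So, modulo \(\Fin\),
  \[ h \, [p_{Z_0} p_{Z_1}^{-1},\ q_{Z_0} q_{Z_2}^{-1}] \, h^{-1} = h \, [p_{Z_0}, q_{Z_0}] \, h^{-1} = k_{Z_0} [p_{Z_0}, q_{Z_0}] k_{Z_0} = [p, q]. \]
  By Corollary~\ref{cor:generators}, \(H \cdot \Fin = G_I\), and so \(H\) has index at most \(2\). By the same corollary \(G_I\) is perfect, so \(H = G_I\).
\end{proof}

We can now collect the results.

\begin{proof}[Proof of Theorem~\ref{thm:ideals}]
  Part (1) is Theorem~\ref{thm:nontrivial}. The stabilisers \(H_x\) have countable index, so (2) follows from Theorem~\ref{thm:continuity} and Propositions~\ref{prop:uncountable} and~\ref{prop:low}. Part (3) follows from Theorem~\ref{thm:kernel}, part (2) and Proposition~\ref{prop:quotient}. For the last assertion, \(I' \subseteq I\) implies \(I'' \subseteq I\), and the homomorphisms in (3) are discontinuous.
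\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Parts (1) and (4) are special cases of Theorem~\ref{thm:ideals}.

  If \(A' \nleq_T B\), then every homomorphism is continuous by Theorem~\ref{thm:continuity}. Either it is trivial or \(A \leq_T B\), so it is computable on indices by Theorem~\ref{thm:computable}. With Theorem~\ref{thm:free} this proves (2).

  If \(B\) is not PA over \(A'\), then by Theorem~\ref{thm:unique} a homomorphism is determined by its values on a computable listing of \(\Fin\). These values form a \(B\)-computable sequence, so there are only countably many possibilities. With Theorem~\ref{thm:continuum} this proves (3).
\end{proof}

\section{Oracle modalities}
\label{sec:modalities}

We now work in homotopy type theory under the assumptions of \cite[Theorem 8.3]{swan}, namely Markov induction and a small classifier \(\Omegann\) for \(\neg\neg\)-stable propositions. We do not assume any form of Church's thesis or choice.

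We recall what we need from \cite[Sections 3 and 5]{swan}. The modality \(\nabla_0\) reflects onto the sets that are \(\neg\neg\)-sheaves. For \(\nu : \nabla_0 \NN\), the proposition \(\nu{\downarrow}\) says that \(\nu\) is in the image of \(\NN\). An oracle \(\chi : \NN \to \nabla_0 2\) gives the modality \(\bigcirc_\chi\) nullifying the propositions \(\chi(n){\downarrow}\). A function \(f : \NN \to \nabla_0 \NN\) satisfies \(f \leq_T \chi\) iff \(\prod_n \bigcirc_\chi (f(n){\downarrow})\). Markov induction implies relativised Markov's principle \cite[Theorem 5.5]{swan}: from \(\prod_k \bigcirc_\chi \dec(P(k))\) and \(\neg\neg \sum_k P(k)\) we can deduce \(\bigcirc_\chi \sum_k P(k)\).

The \(\nabla_0\)-modal types give the double negation interpretation \(\mathcal{S}\) of classical higher order arithmetic. Its numbers are \(\nabla_0 \NN\), its truth values are \(\Omegann\), and its existential quantifier is \(\neg\neg\sum\). Its number theoretic functions can be identified with maps \(\NN \to \nabla_0 \NN\). The proofs in Sections~\ref{sec:sequences} and~\ref{sec:continuity} use no choice, so those results hold in \(\mathcal{S}\). We put
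\[ I_\chi = \{f : \NN \to \nabla_0 \NN \mid \neg\neg (f \leq_T \chi)\}, \qquad \Aut_\chi = \Omega(\univ, \bigcirc_\chi \NN). \]
Here \(\leq_T\) is the modal notion, while \(\Phi_e\) continues to denote an ordinary oracle machine.

\begin{lemma}
  \label{lem:machine}
  Let \(e : \NN\) and \(f, h : \NN \to \nabla_0 \NN\). If \(f \leq_T \chi\), and \(h = \Phi_e^f\) holds in \(\mathcal{S}\), then \(h \leq_T \chi\).
\end{lemma}

\begin{proof}
  Fix \(n\). Let \(P(k)\) say that \(f(0), \ldots, f(k-1)\) are defined and that, using only these values, machine \(e\) halts on input \(n\) within \(k\) steps. This is decidable once the \(k\) values are defined. Modalities preserve finite products, so we have \(\bigcirc_\chi \dec(P(k))\). The hypothesis on \(h\) gives \(\neg\neg \sum_k P(k)\), and hence \(\bigcirc_\chi \sum_k P(k)\). A witness of \(P(k)\) gives an output \(m\), and \(h(n)\) equals the image of \(m\) because equality in \(\nabla_0 \NN\) is \(\neg\neg\)-stable. So \(\bigcirc_\chi (h(n){\downarrow})\).
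\end{proof}

\begin{lemma}
  \label{lem:identify}
  In \(\mathcal{S}\), \(I_\chi\) is a Turing ideal, and \(\nabla_0 \Aut_\chi \cong G_{I_\chi}\).
\end{lemma}

\begin{proof}
  Closure under joins is immediate, and downward closure is the double negation of Lemma~\ref{lem:machine}.

  For any modality \(\bigcirc\) and any modal type \(Y\) we have \(\bigcirc \sum_{y : Y} P(y) \simeq \sum_{y : Y} \bigcirc P(y)\), by \cite[Lemma 1.24]{rss} and the closure of modal types under \(\Sigma\). Applying this to \(\NN \simeq \sum_{\nu : \nabla_0 \NN} \nu{\downarrow}\) shows that \(\bigcirc_\chi \NN\) is the subtype of \(\nabla_0 \NN\) given by \(\bigcirc_\chi(\nu{\downarrow})\). Hence maps \(\bigcirc_\chi \NN \to \bigcirc_\chi \NN\) correspond to functions \(f \leq_T \chi\). By univalence, \(\Aut_\chi\) is the group of permutations \(g\) of \(\nabla_0 \NN\) with \(g \leq_T \chi\) and \(g^{-1} \leq_T \chi\).

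  Now apply the same formula to \(\nabla_0\), which acts on propositions as double negation. We find that \(\nabla_0 \Aut_\chi\) consists of the permutations with \(g, g^{-1} \in I_\chi\).
\end{proof}

\begin{thm}
  \label{thm:synthetic}
  Let \(\chi, \zeta : \NN \to \nabla_0 2\) be oracles, and let \(\theta : \nabla_0 \Aut_\chi \to \nabla_0 \Aut_\zeta\) be a group homomorphism.
  \begin{enumerate}
  \item If \(\theta\) is not trivial, then \(\neg\neg(\chi \leq_T \zeta)\).
  \item Let \(\chi'\) be the jump of \(\chi\) formed in \(\mathcal{S}\). If \(\chi' \nleq_T \zeta\), then, up to double negation, there is a homomorphism \(\theta_0 : \Aut_\chi \to \Aut_\zeta\) with \(\theta = \nabla_0 \theta_0\).
  \end{enumerate}
\end{thm}

\begin{proof}
  By Lemma~\ref{lem:identify}, \(\theta\) is a homomorphism \(G_{I_\chi} \to G_{I_\zeta}\) in \(\mathcal{S}\). Since \(\chi \in I_\chi\), part (1) follows from Theorem~\ref{thm:nontrivial}.

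  In (2) we are proving a double negation, so we may split into cases and remove finitely many double negations from our hypotheses. The case where \(\theta\) is trivial is clear. Otherwise we may assume \(\chi \leq_T \zeta\). By Theorems~\ref{thm:continuity} and~\ref{thm:computable} we may also assume we have \(e : \NN\) and \(B \leq_T \zeta\) such that \(\theta(g) = \Phi_e^{B \oplus g}\) for all \(g\). If \(g\) lies in \(\Aut_\chi\), then \(B \oplus g \leq_T \zeta\), so \(\theta(g) \leq_T \zeta\) by Lemma~\ref{lem:machine}. The same holds for \(g^{-1}\). Hence \(\theta\) restricts to the required \(\theta_0\).
\end{proof}

Applying (1) to an isomorphism and its inverse recovers \cite[Theorem 8.3]{swan}. Part (2) says that, below the jump, the computational content erased by \(\nabla_0\) can be restored from the group operation.

\begin{rmk}
  The double negation in (1) cannot be removed. Given \(P : \Omegann\), let \(\chi\) be constant at the truth value of \(P\), and let \(\zeta\) be constantly \(0\). Then \(I_\chi = I_\zeta\), so the two groups are isomorphic, while \(\chi \leq_T \zeta\) says \(P + \neg P\). Deciding all such \(P\) contradicts Church's thesis.
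\end{rmk}

\section{Conclusion and future work}

For Turing degrees we have exact criteria for all four properties in Theorem~\ref{thm:main}. In particular, the abstract groups detect the jump and double jump as well as the ordering. We end with two things that we have not done.

\subsection*{Countable ideals} For a countable non principal ideal \(I\), the condition \(I' \subseteq J\) is necessary for a discontinuous homomorphism \(G_I \to G_J\), and \(I'' \subseteq J\) is sufficient. The two agree when \(J\) is closed under the jump. Proposition~\ref{prop:low} shows that the first is not sufficient in general, and we do not have an exact criterion in the remaining range.

\subsection*{Formalisation} The results here have not been checked in a proof assistant. Since Lemma~\ref{lem:galvin} is an explicit construction, it would be a natural starting point for extending the Agda development accompanying \cite{swan}.

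\end{document}
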